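\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ek}{\mathbb{E}_k}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EM}[1]{\mathsf{EM}(#1)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\rightarrowtail}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counter}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the comonadic\\ Feferman--Vaught--Mostowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

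\begin{document}
\maketitle

\begin{abstract}
Jakl, Marsden and Shah proved a Feferman--Vaught--Mostowski (FVM) theorem
for game comonads: an operation on structures preserves equivalence in the
full logic if it preserves embeddings and has a Kleisli law admitting minimal
decompositions. Their proof lifts the operation to a functor between categories
of coalgebras, transfers the hypotheses to this functor, and then compares the
minimal decompositions of several morphisms.

We give a short, self-contained proof which uses no lifted functor and compares
no minimal decompositions. It rests on the observation that every decomposition
lifts along an open pathwise-embedding. The argument only needs the
decompositions of a morphism to form a connected preorder. As a result it also
applies to reduced products, where minimal decompositions need not exist.
\end{abstract}

\section{Introduction}

\emph{Composition methods} determine the logical properties of a structure from
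those of the pieces it is assembled from. They go back to the work of
Mostowski~\cite{Mos52} and of Feferman and Vaught~\cite{FV59} on products. An
FVM theorem for an operation $H$ is an implication
\[
  A_i \equiv_{L_i} B_i \ \text{ for all } i
  \qquad\Longrightarrow\qquad
  H(\vec{A}) \equiv_{L} H(\vec{B}),
\]
where $\equiv_L$ is indistinguishability in the logic $L$.

\emph{Game comonads}~\cite{ADW17,AS21} make it possible to treat the logic as a
parameter. A logic is represented by a comonad $\C$. Logical equivalence becomes
the relation $\equiv_\C$, which holds between two structures when their cofree
coalgebras are joined by a span of open pathwise-embeddings. This is a variant
of bisimilarity by open maps~\cite{JNW96}.

Jakl, Marsden and Shah~\cite{JMS23} gave general conditions for FVM theorems in
this setting. For positive existential and counting logics their proofs take a
few lines. The substantial result is the theorem for the full logic, that is,
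for $\equiv_\C$. Its proof has four stages.
\begin{enumerate}
\item The operation is lifted to a functor $\widehat H$ on coalgebras, using
  equalisers supplied by a theorem of Linton~\cite{Lin69}.
\item Results from~\cite{JMSbim} show that $\widehat H$ classifies bimorphisms
  and commutes with cofree coalgebras.
\item The hypotheses on $H$ are converted into two axioms on $\widehat H$.
\item These axioms are shown to imply that $\widehat H$ preserves open
  pathwise-embeddings. This needs a comparison lemma for minimal
  decompositions, followed by a diagram chase through three of them.
\end{enumerate}
The earlier preprint~\cite{JMS22} and the extended version~\cite{JMS25} also
proceed through $\widehat H$.

Our proof makes two changes. The first replaces the comparisons in stage~4.
Given an open pathwise-embedding $f$, we ask which decompositions of
$H(f)\circ u$ come from decompositions of $u$. This property passes downwards by
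restriction and upwards by openness, so it holds for all decompositions as soon
as it holds for one. The second change is to write down the required span
directly. Its apex is a union of images inside a cofree coalgebra, and its legs
are given by a formula. We therefore need no functor $\widehat H$, no isomorphism
between its values and cofree coalgebras, and no transfer of axioms.

Several ingredients are not new. The definitions and Lemma~\ref{l:bim} are
from~\cite{JMS23}, where bimorphisms are adapted from Kock~\cite{Koc71}. Our apex
is isomorphic to a value of $\widehat H$, and our check that the legs are
pathwise-embeddings adapts the corresponding one in~\cite{JMS23}. Forming a
largest subcoalgebra as a union is a standard device~\cite{Rut00}. The use of
connectedness is close in spirit to the theorems of Cattani and Winskel on
preservation of open maps by colimit-preserving functors between presheaf
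categories~\cite{CW97,CW05}. Minimal decompositions are instead akin to the
familial functors used by Hirschowitz~\cite{Hir19}.

Section~\ref{s:prelim} recalls the definitions. Section~\ref{s:main} contains
the whole proof, which relies on none of the results just mentioned.
Section~\ref{s:examples} examines the hypotheses through an example and a
counterexample.

\section{Preliminaries}\label{s:prelim}

\subsection{Categories of relational structures}

We work in categories of relational structures, or pointed relational
structures, and homomorphisms. More general categories are covered in
Remark~\ref{r:general}. Composition is written by juxtaposition. An
\emph{embedding} $A\emb B$ is an injective homomorphism that reflects relations.
We use the following properties freely: embeddings are monomorphisms, they are
closed under composition, and $f$ is an embedding whenever $gf$ is.

\subsection{Comonads and open pathwise-embeddings}

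Let $(\C,\eps,\delta)$ be a comonad. A \emph{coalgebra} is an object $X$ with a
morphism $\xi\colon X\to\C X$ such that $\eps\xi=\mathrm{id}$ and
$\delta\xi=\C(\xi)\xi$. A coalgebra morphism $h\colon(X,\xi)\to(X',\xi')$
satisfies $\xi'h=\C(h)\xi$. These form the category $\EM\C$. We usually name a
coalgebra by its carrier.

The \emph{cofree coalgebra} on $A$ is $F^\C A=(\C A,\delta)$. For a coalgebra
$(X,\xi)$ and any $u\colon X\to A$, the morphism $u^*=\C(u)\xi$ is the unique
coalgebra morphism $X\to F^\C A$ with $\eps u^*=u$. For any $h\colon A\to B$ and
any coalgebra morphism $j$ into $X$, we have
\[
  (hu)^*=\C(h)\,u^* \qquad\text{and}\qquad (uj)^*=u^*j .
\]

Each comonad comes with an arbitrary class of coalgebras, called \emph{paths}.
A coalgebra morphism is an embedding if its underlying morphism is one, and a
\emph{path embedding} if in addition its domain is a path. A coalgebra morphism
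$f\colon X\to Y$ is
\begin{itemize}
\item a \emph{pathwise-embedding} if $fe$ is an embedding for each path
  embedding $e$ into $X$;
\item \emph{open} if, whenever $fe=mh$ in $\EM\C$ with $e$ and $m$ path
  embeddings, some coalgebra morphism $d$ satisfies $dh=e$ and $fd=m$.
\end{itemize}
We write $A\equiv_\C B$ if there is a span
$F^\C A\leftarrow X\rightarrow F^\C B$ of open pathwise-embeddings.

\subsection{Kleisli laws and bimorphisms}\label{s:laws}

Fix comonads $\C_i$ on categories $\CC_i$, for $i$ in a set $I$, a comonad $\D$
on $\CD$, and a functor $H\colon\prod_i\CC_i\to\CD$. Unless stated otherwise,
\emph{the comonads and $H$ preserve embeddings}.

Put $\C=\prod_i\C_i$. Its coalgebras are tuples of coalgebras, and we define its
paths and embeddings componentwise. A tuple of open pathwise-embeddings is then
an open pathwise-embedding. This lets us treat $H$ as a unary operation.

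A \emph{Kleisli law} is a natural transformation $\kappa\colon\D H\Rightarrow H\C$
such that
\[
  \textbf{(K1)}\quad H(\eps)\,\kappa=\eps,
  \qquad\qquad
  \textbf{(K2)}\quad H(\delta)\,\kappa=\kappa\,\D(\kappa)\,\delta .
\]
Fix such a law. For a $\D$-coalgebra $W$ and a $\C$-coalgebra $(X,\xi)$, a
morphism $u\colon W\to HX$ in $\CD$ is a \emph{bimorphism} if
\begin{equation}\label{eq:bim}
  H(\xi)\,u=\kappa\,u^* .
\end{equation}
Thus (K2) says that $\kappa_A\colon F^\D HA\to H(F^\C A)$ is a bimorphism.

\begin{lemma}\label{l:bim}
Let $u\colon W\to HX$ be a morphism in $\CD$, and let $j\colon W'\to W$ and
$h\colon X\to Y$ be coalgebra morphisms. If $u$ is a bimorphism, so are $uj$ and
$H(h)u$. If $h$ is an embedding and $H(h)u$ is a bimorphism, so is $u$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:bim} for $uj$ is the equation for $u$ precomposed with $j$.
As $h$ is a coalgebra morphism and $\kappa$ is natural, the equation for $H(h)u$
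is the equation for $u$ postcomposed with $H\C(h)$. If $h$ is an embedding, then
$H\C(h)$ can be cancelled.
\end{proof}

\section{The FVM theorem for the full logic}\label{s:main}

\subsection{Lifting decompositions}

Let $X$ be a $\C$-coalgebra. A \emph{decomposition} of a morphism
$u\colon S\to HX$ is a pair $(e,u_0)$, where $e$ is a path embedding into $X$
and $u=H(e)u_0$. We set $(e,u_0)\le(e',u_0')$ if $e=e'h$ for some coalgebra
morphism $h$. In that case $u_0'=H(h)u_0$, because $H(e')$ is a monomorphism.
The minimal decompositions of~\cite{JMS23} are the least elements of this
preorder, so the axiom imposed there reads as follows.
\begin{description}
\item[(S2$'$)] Every bimorphism whose domain is a path has a least decomposition.
\end{description}
Call a preorder \emph{connected} if it is non-empty and any two of its elements
are joined by a finite zigzag of inequalities. A preorder with a least element
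is connected, so (S2$'$) implies:
\begin{description}
\item[(C)] The decompositions of every bimorphism whose domain is a path form a
connected preorder.
\end{description}

The next lemma is the heart of the proof. It involves neither $\D$ nor $\kappa$.

\begin{lemma}\label{l:lift}
Let $f\colon X\to Y$ be an open pathwise-embedding in $\EM\C$. Suppose that
$u\colon S\to HX$ has a decomposition, and that the decompositions of $H(f)u$
form a connected preorder. Then each decomposition $(m,v)$ of $H(f)u$ has a
\emph{lift}, that is, a coalgebra morphism $d$ with
\[
  fd=m \qquad\text{and}\qquad H(d)\,v=u .
\]
\end{lemma}
\begin{proof}
If $(e,u_0)$ decomposes $u$, then $(fe,u_0)$ decomposes $H(f)u$ and has the
lift~$e$. By connectedness, it suffices to show that if $(m',v')\le(m,v)$, then
one has a lift exactly when the other does. Write $m'=mh$, so that $v=H(h)v'$.

If $d$ lifts $(m,v)$, then $dh$ lifts $(m',v')$. Conversely, let $d'$ lift
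$(m',v')$. Since $fd'=m'$, the morphism $d'$ is a path embedding. Openness
applied to $fd'=mh$ gives $d$ with $dh=d'$ and $fd=m$. Then
$H(d)v=H(d')v'=u$.
\end{proof}

\subsection{The apex of the span}

\begin{lemma}\label{l:apex}
For each $\C$-coalgebra $(X,\xi)$ there are a $\D$-coalgebra $Z$ and a
bimorphism $z\colon Z\to HX$ such that $z^*$ is an embedding, and every
bimorphism $u\colon W\to HX$ equals $z\hat u$ for a coalgebra morphism
$\hat u\colon W\to Z$.
\end{lemma}
\begin{proof}
Let $\iota\colon Z\emb\D HX$ be the substructure induced on the union of the
images of the $u^*$, where $u$ ranges over all bimorphisms $(W,\omega)\to HX$.
(The morphism out of the initial structure is one of these, so in the pointed
case $Z$ contains the distinguished element.) Write $u^*=\iota\hat u$. The
homomorphisms $\hat u$ are jointly surjective, and
\[
  \delta\,\iota\,\hat u=\D(u^*)\,\omega=\D(\iota)\,\D(\hat u)\,\omega .
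\]
Hence $\delta\iota$ takes values in the image of the embedding $\D(\iota)$, and
$\delta\iota=\D(\iota)\zeta$ for a homomorphism $\zeta\colon Z\to\D Z$.
Cancelling $\D(\iota)$ above gives $\zeta\hat u=\D(\hat u)\omega$. The equations
\[
  \eps\zeta=\mathrm{id},\qquad
  \delta\zeta=\D(\zeta)\zeta,\qquad
  H(\xi)\,\eps\,\iota=\kappa\,\iota
\]
now hold after precomposition with each $\hat u$: the first two by the coalgebra
laws for $\omega$, and the third by~\eqref{eq:bim}. So they hold outright. Thus
$(Z,\zeta)$ is a coalgebra, and $\iota$ and the $\hat u$ are coalgebra
morphisms. Put $z=\eps\iota$. Then $z^*=\iota$, the third equation says that $z$
is a bimorphism, and $z\hat u=\eps u^*=u$.
\end{proof}

\subsection{The theorem}

With (S2$'$) as its hypothesis, the following is the theorem
of~\cite[Section~V]{JMS23}.

\begin{theorem}\label{t:fvm}
Let $\C_i$, for $i\in I$, and $\D$ be comonads on $\CC_i$ and $\CD$, and let
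$H\colon\prod_i\CC_i\to\CD$ be a functor, all preserving embeddings. Suppose
that there is a Kleisli law $\D H\Rightarrow H\prod_i\C_i$ satisfying
\emph{(S2$'$)}, or merely \emph{(C)}. Then
\[
  A_i\equiv_{\C_i}B_i \ \text{ for all } i\in I
  \qquad\text{implies}\qquad
  H(\vec A)\equiv_\D H(\vec B).
\]
\end{theorem}
\begin{proof}
Write $A$ and $B$ for the two tuples. The given spans form a span
$F^\C A\xleftarrow{f}X\xrightarrow{g}F^\C B$ of open pathwise-embeddings, where
$X$ has structure map $\xi$. Take $z\colon Z\to HX$ from Lemma~\ref{l:apex}, and
define
\[
  F^\D HA\xleftarrow{\ \bar f\ }Z\xrightarrow{\ \bar g\ }F^\D HB,
  \qquad
  \bar f=\bigl(H(\eps f)\,z\bigr)^*,\quad \bar g=\bigl(H(\eps g)\,z\bigr)^* .
\]
By symmetry we need only consider $\bar f$. Naturality of $\kappa$,
equation~\eqref{eq:bim} for $z$, and the identity $\C(\eps f)\xi=f$ give
\begin{equation}\label{eq:key}
  \kappa\bar f
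  = H\C(\eps f)\,\kappa\,z^*
  = H\C(\eps f)\,H(\xi)\,z
  = H(f)\,z .
\end{equation}
Let $p\colon P\emb Z$ be a path embedding. By Lemma~\ref{l:bim}, both $u=zp$ and
$H(f)u$ are bimorphisms, so (C) applies to them. Choose a decomposition
$(e,u_0)$ of $u$.

\medskip\noindent\emph{$\bar f$ is a pathwise-embedding.}
The morphism $\D H(e)\,u_0^*=u^*=z^*p$ is an embedding, hence so is $u_0^*$.
By~\eqref{eq:key},
\[
  \kappa^*\bar f p=(\kappa\bar f p)^*=\bigl(H(fe)\,u_0\bigr)^*=\D H(fe)\,u_0^* .
\]
The right-hand side is an embedding, because $fe$ is one. Therefore $\bar fp$ is
an embedding.

\medskip\noindent\emph{$\bar f$ is open.}
Suppose that $\bar fp=qj$ in $\EM\D$, where $q\colon Q\emb F^\D HA$ is a path
embedding. By (K2) and Lemma~\ref{l:bim}, $\kappa q$ is a bimorphism. It has a
decomposition $(m,v)$ by (C), and $v$ is a bimorphism by Lemma~\ref{l:bim}. From
\eqref{eq:key} we get
\[
  H(f)\,u=\kappa q j=H(m)\,vj .
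\]
So Lemma~\ref{l:lift} provides $d$ with $fd=m$ and $H(d)\,vj=u$. The bimorphism
$H(d)v$ equals $zr$ for a coalgebra morphism $r\colon Q\to Z$, by
Lemma~\ref{l:apex}. We check that $r$ is the required diagonal.

First, $zrj=u=zp$. Hence $z^*rj=z^*p$, and so $rj=p$. Second, by (K1),
\[
  \eps\bar f r=H(\eps f)\,H(d)\,v=H(\eps)\,H(m)\,v=H(\eps)\,\kappa\,q=\eps q .
\]
Coalgebra morphisms into a cofree coalgebra are determined by their composites
with $\eps$, so $\bar fr=q$.
\end{proof}

\begin{remark}[Hypotheses]
Preservation of embeddings by the comonads is not repeated in the statement of
the theorem in~\cite{JMS23}, but it is used there. For $\D$ it is the hypothesis
under which $\widehat H$ is constructed. For the $\C_i$ it is needed to cancel
$H\C(e)$ in stage~3. It is assumed explicitly in~\cite{JMS22}.
Counterexample~\ref{c:emb} shows that it cannot be dropped on either side.
\end{remark}

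\begin{remark}[General categories]\label{r:general}
Elements were used only in Lemma~\ref{l:apex}. Everything else needs just the
three properties of embeddings listed in Section~\ref{s:prelim}, which hold for
the class $\mathcal M$ of any proper factorisation system
$(\mathcal E,\mathcal M)$~\cite{FK72}. If $\CD$ has such a system, has
coproducts and is $\mathcal M$-well-powered, then the lemma holds too. Choose a
set of bimorphisms $u$ for which the $u^*$ realise all the possible images, and
factor the copairing of these $u^*$ as an $\mathcal E$-morphism followed by
$\iota\in\mathcal M$. Every $u^*$ then factors through $\iota$. The morphism
$\zeta$ is the diagonal filler of this $\mathcal E$-morphism against
$\D(\iota)$, and the three equations follow because $\mathcal E$-morphisms are
epimorphisms. So Theorem~\ref{t:fvm} holds in the abstract setting indicated
in~\cite{JMS23} as well.
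\end{remark}

\begin{remark}[Lifted functors]
Lemma~\ref{l:lift} holds for any embedding-preserving functor in place of $H$,
so it also yields the theorem of stage~4. Suppose that $\widehat H$ preserves
embeddings and that path embeddings into its values have least decompositions.
Let $f$ be an open pathwise-embedding. For a path embedding
$p=\widehat H(e)p_0$, the composite $\widehat H(f)p=\widehat H(fe)p_0$ is an
embedding. If it equals $qj$ for a path embedding $q=\widehat H(m)v$, then a
lift $d$ of $(m,vj)$ gives the diagonal $\widehat H(d)v$.
\end{remark}

\section{Examples}\label{s:examples}

Every application of the theorem in~\cite{JMS23} is an instance of
Theorem~\ref{t:fvm}. The following example shows that (C) is strictly weaker
than (S2$'$). Its conclusion is classical~\cite{FV59}.

\begin{example}[Reduced products]
The Ehrenfeucht--Fra\"iss\'e comonad $\Ek$ sends $A$ to the set of non-empty
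words over $A$ of length at most $k$. Words are related if they are pairwise
comparable as prefixes and their last letters are related. A coalgebra
$(X,\xi)$ carries a forest order in which $\xi(x)$ lists the elements below or
equal to $x$~\cite{AS21}. The paths are the finite chains, including the empty
one. Up to isomorphism, path embeddings are inclusions of down-closed chains.

Let $\FF$ be a filter on $I$, and let $H(\vec A)$ be the reduced product. Its
elements are families $(a_i)_{i\in J}$ with $J\in\FF$, identified when they
agree on a member of $\FF$. A relation holds if it holds on a member of $\FF$.
This functor preserves embeddings. Define
\[
  \kappa[a^1,\dots,a^n]=\bigl([a^1_i,\dots,a^n_i]\bigr)_i .
\]
As $\FF$ is closed under finite intersections, $\kappa$ is a well-defined
homomorphism. Naturality, (K1) and (K2) hold coordinatewise.

Let $u$ be a bimorphism from a path $p_1<\dots<p_n$ to $H(\vec X)$, and let
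$(x^l_i)_i$ represent $u(p_l)$. If $n=0$, the empty paths give a least
decomposition. Otherwise, \eqref{eq:bim} at $p_n$ says that
$\xi_i(x^n_i)=[x^1_i,\dots,x^n_i]$ for all $i$ in some $J\in\FF$. These chains,
together with the empty chain for $i\notin J$, decompose $u$. The coordinatewise
intersection of two decompositions is again one. So (C) holds, and reduced
products preserve $\equiv_{\Ek}$.

Now let $\FF$ be proper and contain the cofinite sets. Emptying one coordinate
of a decomposition leaves a decomposition. A least one would therefore be empty
in every coordinate, which is impossible for $n>0$. Hence (S2$'$) fails, for
instance at the diagonal $P\to H(P,P,\dots)$ of a non-empty path $P$.
\end{example}

\begin{counter}[Comonads that do not preserve embeddings]\label{c:emb}
Take unary symbols $R,S$ and a binary symbol $E$, and let $H=\Id$. Let
$K=\{r,s,t\}$, with $R=\{r,t\}$, $S=\{s,t\}$ and $E=\emptyset$. Let $K^+$ be $K$
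with the edge $E(r,s)$ added, and let $T$ be the substructure on $\{t\}$.

The comonad $\K A=A\times K$ preserves embeddings. Its coalgebras are structures
\emph{coloured} by a homomorphism to $K$. Let $\G$ agree with $\K$ on edgeless
structures and with the identity comonad on all others. If $h$ maps an edgeless
structure to one with an edge, let $\G h$ be the projection followed by $h$.
Then $\G$ is a comonad. Its coalgebras are the coloured edgeless structures and
the structures with an edge, and every homomorphism into one of the latter is a
coalgebra morphism. Identities and projections give Kleisli laws
$\K\Rightarrow\G$ and $\G\Rightarrow\Id$.

In both cases below, the $\D$-paths are $\emptyset$ and a single point $P$ that
is coloured $r$ and lies in no relation. If $A\equiv_\D B$ and $P$ embeds in
$F^\D A$, then it embeds in $F^\D B$, by openness applied to $\emptyset\to P$.
\begin{enumerate}
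\item Let $\D=\G$ and $\C=\Id$, with the structures of size at most one as
  $\C$-paths. Images are least decompositions, so (S2$'$) holds. The bijection
  $K\to K^+$ is an open pathwise-embedding, so $K\equiv_\C K^+$. However, $P$
  embeds in $\G K$ as $(s,r)$, and does not embed in $\G K^+=K^+$.
\item Let $\D=\K$ and $\C=\G$. The $\C$-paths are $\emptyset$ and one coalgebra
  on each one-point structure: a loop-free point is coloured $r$ if it is
  outside $S$, $s$ if it is in $S$ only, and $t$ if it is in both $R$ and $S$. A
  bimorphism from $P$ picks either a point coloured $r$ or a point of a
  structure with an edge. In each case its image is a least decomposition, so
  (S2$'$) holds. The bijection $F^\G T\cong K\to K^+=F^\G K^+$ is an open
  pathwise-embedding, so $K^+\equiv_\C T$. However, $P$ embeds in $\K K^+$ as
  $(s,r)$, and does not embed in $\K T\cong K$.
\end{enumerate}
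In each case the conclusion of Theorem~\ref{t:fvm} fails, and the only
hypothesis violated is that $\G$ preserve embeddings.
\end{counter}

\section{Conclusion}

The comonadic FVM theorem for the full logic follows from one lifting property
of decompositions, applied inside a single subcoalgebra of a cofree coalgebra.
The lifted functor and its description as a parametric relative right
adjoint~\cite{JMS23} remain of independent interest, but the theorem does not
depend on them. Minimal decompositions are a convenient way to verify
connectedness, which is all that the proof uses. We leave open whether this
weaker condition helps with the generalised products of Feferman and Vaught, in
which the index set carries structure of its own.

\end{document}
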